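\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\def\a{\alpha}
\def\ep{\epsilon}
\def\om{\omega}
\def\Om{\Omega}
\def\Si{\Sigma}
\def\pa{\partial}
\def\les{\lesssim}
\newcommand{\Lb}{\underline{L}}
\newcommand{\nabb}{\mbox{$\nabla \mkern-13mu /$\,}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{The optimal range in a large energy criterion for nonlinear wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For semilinear wave equations on $\mathbb{R}^+\times\mathbb{R}^3$ with the null condition and arbitrary higher order terms, Yang proved global existence when a weighted incoming energy satisfies $E_0\leq R^{-2+\a}$ and the outgoing energy $E_1$ outside the ball of radius $R$ is at most a small power of $R$. We show that it suffices for $RE_0$, $R^{-1}E_1$ and $R^{-1-\a}E_0E_1^3$ to be small, and that the resulting range of exponents is optimal. The proof goes through a criterion which also admits data of infinite energy.
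\end{abstract}

\section{Introduction}
This paper concerns large solutions of the Cauchy problem
\begin{equation}
\label{eq}
\begin{cases}
\Box\phi=(-\pa_t^2+\Delta)\phi=F,\\
\phi(0,x)=\phi_0(x),\quad \pa_t\phi(0,x)=\phi_1(x)
\end{cases}
\end{equation}
on $\mathbb{R}^+\times\mathbb{R}^3$, where $\phi$ takes values in $\mathbb{R}^d$ and the data are smooth. Given a radius $R\geq4$, we consider nonlinearities
\begin{equation}
\label{F}
F=Q(\pa\phi)+P(\phi,\pa\phi)+N(t,x,\phi,\pa\phi).
\end{equation}
Here $Q$ is a quadratic form with constant coefficients satisfying the null condition: it vanishes when $\pa_\mu\phi=\xi_\mu y$ with $\xi$ null and $y\in\mathbb{R}^d$. The function $P$ is smooth and vanishes to third order at the origin, with no restriction on its growth. The term $N$ lives in the cylinder $\{|x|\leq R\}$ and has no null structure. It is a finite sum of terms
\[
c\,\pa\phi\,\pa\phi,\qquad c\,\phi\,\pa\phi,\qquad c\,(1+|x|^2)^{-\frac12}\phi\,\phi,\qquad c\,\phi\,\phi\,\phi,
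\]
whose coefficients $c(t,x,\phi,\pa\phi)$ are smooth and vanish for $|x|\geq R$. We assume that their derivatives of order at most two, with respect to translations, rotations and $(\phi,\pa\phi)$, are bounded when $(\phi,\pa\phi)$ is bounded. Constants are allowed to depend on $Q$, $P$ and these bounds, but never on $R$.

\bigskip

Small data give global solutions under the null condition, by the theorems of Christodoulou \cite{Ch86} and Klainerman \cite{Kl}. Large data results rest mostly on the solution being close to an outgoing wave. For purely quadratic null forms, Wang-Yu \cite{WY} and Miao-Pei-Yu \cite{MPY} obtained such results with the short pulse method of Christodoulou \cite{Ch09}. Quasilinear equations with short pulse data are treated, for instance, by Ding-Lu-Yin \cite{DLY} and, through an almost scaling invariant criterion for quadratic null forms, by Zhang-Zhou \cite{ZZ}. Anderson-Pasqualotto \cite{AP} produce large energy in a different way, from widely separated small pieces.

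\bigskip

For power nonlinearities of degree at least five, Beceanu-Soffer \cite{BS} constructed global solutions from large radial outgoing data. See Luk-Oh-Yang \cite{LOY} for slowly decaying radial data and Dong-Wyatt-Zhao \cite{DWZ} for supercritical short pulses. For radial defocusing equations, Shen \cite{Sh} proved scattering with a weight on the inward part of the energy only.

\bigskip

The work closest to ours is that of Yang \cite{Ya}, whose criterion allows null forms together with general cubic and higher order terms. In the notation below, he showed for $d=1$, $0<\a<1$ and large $R$ that the solution is global if
\begin{equation}
\label{yang}
E_0(R)\leq R^{-2+\a},\qquad E_1(R)\leq R^{\ep_0\a},
\end{equation}
where $1/\ep_0$ is twice the highest degree in the nonlinearity. We are not aware of a later improvement for this class of equations. Our purpose is to find the full range of exponents for which such a criterion holds.

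\bigskip

We first fix the notation. Let $x=r\om$ be polar coordinates and $\pa=(\pa_t,\nabla)$. Let $\nabla_\om$, $\Delta_\om$ be the gradient and the Laplacian of the unit sphere, and $\nabb=r^{-1}\nabla_\om$. We put
\[
L=\pa_t+\pa_r,\quad \Lb=\pa_t-\pa_r,\quad \Om_{ij}=x_i\pa_j-x_j\pa_i,\quad Z=\{\pa_t,\Om_{ij}\},\quad \Gamma=\{\pa_1,\pa_2,\pa_3,\Om_{ij}\}.
\]
Fix $0\leq\a<1$, on which constants may also depend. With $\psi=r\phi$, define at $t=0$
\begin{align*}
E_0(R)&=\sum_{|I|\leq4}\Big(\int_{r\geq R}r^{1+\a}|LZ^I\psi|^2drd\om+\int_{r\leq R}|\pa Z^I\phi|^2dx\Big)+R^{-2}\int_{r\leq R}|\phi|^2dx,\\
E_1(R)&=\sum_{|I|\leq4}\int_{r\geq R}|\Lb Z^I\psi|^2+|Z^I\psi|^2\,drd\om.
\end{align*}
Higher time derivatives are computed from the equation. Since $F$ may grow arbitrarily, we consider data with
\begin{equation}
\label{normal}
|\phi_0|+|\nabla\phi_0|+|\phi_1|\leq1.
\end{equation}

\begin{thm}
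\label{main}
There are constants $\delta_0,C>0$ with the following property. Let $R\geq4$, and let the data satisfy \eqref{normal} and
\begin{equation}
\label{hyp}
\delta:=(RE_0)^{\frac12}+(R^{-1}E_1)^{\frac12}+(R^{-1-\a}E_0E_1^3)^{\frac14}\leq\delta_0.
\end{equation}
Then \eqref{eq} has a unique smooth solution for all $t\geq0$. With $b=1+(R+t-r)_+$, it satisfies
\begin{align}
\label{dec1}
&|L\phi|+|\nabb\phi|\leq C\delta(1+r)^{-\frac32},\\
\label{dec2}
&|\pa\phi|\leq C\delta(1+r)^{-1}b^{-\frac12}(1+b/R)^{-\frac\a2},\qquad r\leq t+R,\\
\label{dec3}
&|\pa\phi|\leq C(\delta+E_1^{\frac12})(1+r)^{-1},\qquad r>t+R.
\end{align}
\end{thm}

Each of the three terms in \eqref{hyp} corresponds to a family of solutions which blow up.

\begin{thm}
\label{sharp}
There is a constant $C$ such that, for all large $R$ and in each of the following cases, some radial $C_c^\infty$ data satisfy \eqref{normal} and the stated bounds but have no global smooth solution.
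\begin{enumerate}
\item[(i)] $\Box\phi=-\phi^3$, with $E_0\leq CR^{-1}$ and $E_1=0$.
\item[(ii)] $\Box\phi=-\phi^3$, with $E_0\leq C\lambda^3R^{-2+\a}$ and $E_1\leq CR/\lambda$, for any $1\leq\lambda\leq R^{1/3}$.
\item[(iii)] $\Box\phi^1=0$, $\Box\phi^2=-(\phi^1)^2\phi^2-(\phi^2)^3$, with $E_0\leq Ce^{-\mu/7}R^{-2+\a}$ and $E_1\leq C\mu^2R$, for any $1\leq\mu\leq R^{1/2}$.
\end{enumerate}
\end{thm}

Thus the conditions $E_0\leq R^{\gamma_0}$, $E_1\leq R^{\gamma_1}$ give global existence, for every equation in our class and all large $R$, if
\begin{equation}
\label{range}
\gamma_0<-1,\qquad\gamma_1<1,\qquad\gamma_0+3\gamma_1<1+\a,
\end{equation}
and they fail to do so outside the closure of this region. Indeed, (i) applies if $\gamma_0>-1$. If $\gamma_1>1$, we use (iii) with $\mu$ a multiple of $\log R$. In the remaining case we use (ii) with $\lambda=R^\gamma$ and $1-\gamma_1<\gamma<(\gamma_0+2-\a)/3$. On the boundary of \eqref{range}, Theorem \ref{main} applies once a small constant is inserted in the two conditions.

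In particular, under Yang's bound $E_0\leq R^{-2+\a}$ the power $R^{\ep_0\a}$ in \eqref{yang} can be replaced by $\ep R$, for large $R$ and whatever the degree of $F$. It cannot be replaced by $R$, even for a scalar equation: take $\lambda=1$ in (ii) and divide the solution by $C^{1/2}$. Under \eqref{yang} with $\a\leq\frac12$, the estimates \eqref{dec1}--\eqref{dec3} give the decay stated in \cite{Ya} without the small loss in the power of $r$.

\begin{remark}
Optimality refers to the class \eqref{F} as a whole, and a particular equation may allow more. For example, after a dilation the pulses of \cite{MPY} have $E_1\sim R$ with no small constant. For $\gamma_0<-2+\a$ our counterexample is a system, and it exceeds the bound on $E_1$ in Theorem \ref{main} by a factor $\log^2R$. We do not determine the threshold for scalar equations in that part of the range.
\end{remark}

\begin{remark}
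\label{conv}
In \cite{Ya} the energy $E_0$ also contains $r^{1+\a}|\nabb Z^I\psi|^2$, which forces the large part of the data to be nearly radial. We do not need this term. On the other hand, we have written out three conditions which do not appear in the statement there. The normalization \eqref{normal} serves only to recover spatial derivatives from the equation. The last term of $E_0$ and the weight on $\phi\phi$ in $N$ cannot be omitted even under \eqref{yang}, see Remark \ref{needed}.
\end{remark}

Theorem \ref{main} follows from a criterion expressed directly in terms of the data. Let
\[
\psi_0=r\phi_0,\qquad\eta_0=r\phi_1+\pa_r\psi_0,\qquad V[f]=(f,-\pa_rf,\om\,\pa_rf),
\]
let $P_3$ be the cubic Taylor polynomial of $P$, and write $H^k_j=H^k([j-1,j]\times\mathbb{S}^2)$. For an integer $R\geq4$ set
\begin{align*}
\mathcal{E}&=R\int_{r\leq R}\Big(\sum_{|I|\leq3}|\nabla\Gamma^I\phi_0|^2+\sum_{|I|\leq2}|\Gamma^I\phi_1|^2+\frac{|\phi_0|^2}{R^2}\Big)dx+\sum_{j>R}\Big(\frac jR\Big)^{\a}\Big(j\|\eta_0\|_{H^2_j}^2+j^{-1}\|\psi_0\|_{H^4_j}^2\Big),\\
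\mathcal{G}&=\sum_{j>R}\Big(\frac jR\Big)^{\frac\a2}j^{-1}\|P_3(V[\psi_0])\|_{H^2_j}.
\end{align*}

\begin{thm}
\label{crit}
There are constants $\delta_1,C>0$ such that, if $\mathcal{E}^{\frac12}+\mathcal{G}\leq\delta\leq\delta_1$, then \eqref{eq} has a unique smooth solution for all $t\geq0$. It satisfies \eqref{dec1}, \eqref{dec2} and
\begin{equation}
\label{dec4}
\big|\pa\big(\phi-r^{-1}\psi_0(r-t,\om)\big)\big|\leq C\delta(1+r)^{-1},\qquad r>t+R.
\end{equation}
\end{thm}

When $\a=0$, the incoming field $\eta_0$ carries the weight $r$ and the outgoing profile $\psi_0$ carries the weight $r^{-1}$. Both are the scaling invariant weights for $\Box\phi=\pm\phi^3$. The energy may be infinite. For instance, take $\a=0$, $R=4$, $\eta_0=0$, and let $\psi_0$ be a small multiple of $h(\om)\sin r/\log r$, cut off near the origin, where $h$ is any smooth function.

\bigskip

To prove Theorem \ref{crit} we subtract the outgoing wave $r^{-1}\psi_0(r-t,\om)$, as was done for radial data in \cite{BS}, and estimate the remainder with a single multiplier. This multiplier combines the $r^p$ weights of Dafermos-Rodnianski \cite{DR}, on which \cite{Ya} is based, with Morawetz type weights in $t\pm r$ as in Lindblad-Sterbenz \cite{LS}. We commute only with translations and rotations, following Keel-Smith-Sogge \cite{KSS}; see also \cite{FM}. Only the cubic self-interaction of the outgoing wave is not controlled by $\mathcal{E}$, and $\mathcal{G}$ measures it.

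The step from Theorem \ref{crit} to Theorem \ref{main} uses the following observation. The energy $E_0$ contains time derivatives of $L\psi$, so through the equation it bounds the cubic term at $t=0$. Interpolating between this bound and the one given by $E_1$ produces the quantity $R^{-1-\a}E_0E_1^3$.

\section{Preliminaries and energy identities}
We use the classical local theory, see e.g. \cite{So}: for $C_c^\infty$ data, \eqref{eq} has a unique smooth local solution, it obeys finite speed of propagation, and it can be continued as long as $(\phi,\pa\phi)$ remains bounded.

\subsection{Norms on shells}
For integers $j\geq1$ let $\Si_j=\{j-1\leq|x|\leq j\}$ and
\[
\|h\|_{j,k}^2=\sum_{|I|\leq k}\int_{\Si_j}|\Gamma^Ih|^2dx,\qquad\|h\|_j=\|h\|_{j,2}.
\]
For $j=1$ these are equivalent to the Sobolev norms of the unit ball. For $j\geq2$ we have $\|h\|_{j,k}\sim\|rh\|_{H^k_j}$, uniformly in $j$. Since $H^2$ is an algebra in three dimensions,
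\begin{equation}
\label{alg}
\|h\|_{L^\infty(\Si_j)}\les j^{-1}\|h\|_j,\qquad\|hh'\|_j\les j^{-1}\|h\|_j\|h'\|_j.
\end{equation}
Likewise, if $\|U\|_j\les j$, then $\|c(t,x,U)h\|_j\les\|h\|_j$ whenever $c$ is a coefficient of $N$ or a smooth function of $U$. We also need the Hardy and trace inequalities on a ball, in their scaling invariant form
\begin{equation}
\label{ball}
\int_{r\leq R}r^{-2}|h|^2dx+\sup_{r\leq R}\,r\int_{\mathbb{S}^2}|h(r\om)|^2d\om\les\int_{r\leq R}|\nabla h|^2+R^{-2}|h|^2\,dx.
\end{equation}

\subsection{The weighted energy inequality}
We use the weights
\begin{gather*}
a=R+t+r,\quad b=1+(R+t-r)_+,\quad m=(a/R)^\a,\quad A=am,\quad B=b(1+b/R)^\a,\\
\sigma=(1+r)^{-\kappa}+\big(R(1+r)\big)^{-\frac12}\mathbf{1}_{r\leq R},\qquad\kappa=\min\{\tfrac32,2-\a\}>1.
\end{gather*}
They satisfy $1\leq B\les A$, $\sigma\les(1+r)^{-1}$ and $\int_0^\infty\sigma\,dr\les1$. Both $B$ and $\sigma$ are nonincreasing in $r$.

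We work on a time interval $[0,T]$. Let $C_u$ be the part of the cone $\{t-r=u\}$ with $0\leq t\leq T$, parametrized by $(r,\om)$. It starts at the radius $r_0=(-u)_+$, and on it
\begin{equation}
\label{acone}
a=R+|u|+2(r-r_0).
\end{equation}
Put $\overline D\chi=(L\chi,\nabb\chi,r^{-1}\chi)$ and $D\chi=(\Lb\chi,\overline D\chi)$, and define
\begin{align*}
\mathcal{N}_T[\chi]^2={}&\sup_{t\leq T}\int A(|L\chi|^2+|\nabb\chi|^2)+B|D\chi|^2\,drd\om+\sup_u\int_{C_u}A|L\chi|^2drd\om\\
&+\int_0^T\!\!\int m|\overline D\chi|^2+\big(\sigma B+m(B/A)^{\frac32}\big)|D\chi|^2\,drd\om dt,\\
\mathcal{I}[\chi]={}&\int_{t=0}A(|L\chi|^2+|\nabb\chi|^2)+B|\Lb\chi|^2+mr^{-1}|\chi|^2\,drd\om.
\end{align*}

\begin{prop}
\label{energy}
Let $\varphi$ be smooth with compact support in $[0,T]\times\mathbb{R}^3$, and let $\chi=r\varphi$. Then, uniformly in $R$ and $T$,
\[
\mathcal{N}_T[\chi]^2\les\mathcal{I}[\chi]+\int_0^T\!\!\int(A|L\chi|+B|\Lb\chi|)\,|r\Box\varphi|\,drd\om dt.
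\]
\end{prop}

\begin{proof}
We have $L\Lb\chi-r^{-2}\Delta_\om\chi=-r\Box\varphi$. For Lipschitz functions $A_*,B_*$ of $(t,r)$ put
\[
e_1=A_*|L\chi|^2+B_*|\nabb\chi|^2,\qquad e_2=B_*|\Lb\chi|^2+A_*|\nabb\chi|^2.
\]
After integration over $\mathbb{S}^2$ we have the identity
\begin{equation}
\label{ident}
\begin{split}
-2r\Box\varphi\cdot(A_*L\chi+B_*\Lb\chi)={}&\Lb e_1+Le_2-(\Lb A_*)|L\chi|^2-(LB_*)|\Lb\chi|^2\\
&+\Big(\frac{2(A_*-B_*)}r-LA_*-\Lb B_*\Big)|\nabb\chi|^2.
\end{split}
\end{equation}
Fix $M\geq2$ with $(1+\a)(1+M^{-1})<2$. Let $\tilde A=R^{-\a}(R+t+Mr)^{1+\a}\sim A$ and $\beta(r)=\int_r^\infty\sigma$. We choose
\[
A_*=K\tilde A-\beta B,\qquad B_*=(1+\beta)B+B^{\frac32}A^{-\frac12}
\]
with a large constant $K$, so that $A_*\sim A$, $B_*\sim B$ and $A_*\geq B_*$. Note that $LB=\Lb A=0$, $LA=2(1+\a)m$ and $0\leq\Lb B\les m$. Hence
\begin{align*}
-\Lb A_*&=\frac{K(1+\a)(M-1)\tilde A}{R+t+Mr}+\beta\Lb B+\sigma B\gtrsim m+\sigma B,\\
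-LB_*&=\sigma B+(1+\a)m(B/A)^{\frac32}.
\end{align*}
Moreover $L\tilde A\leq(1+\a)(1+M^{-1})\tilde A/r$. In the last coefficient of \eqref{ident}, all terms without the factor $K$ are $O(A/r)$. So for large $K$ this coefficient is $\gtrsim A/r\gtrsim m+\sigma B$.

Integrate \eqref{ident} in $drdt$ over $\{0\leq t\leq t_1\}$ with $t_1\leq T$, and over $\{0\leq t\leq T,\ t-r\leq u\}$. The flux density is $e_1+e_2$ on a time slice and $2e_1$ on $C_u$. The axis contributes $e_1-e_2=(A_*-B_*)|\varphi(t,0)|^2$, which has the good sign. This bounds all terms of $\mathcal{N}_T[\chi]^2$ except those containing $r^{-1}\chi$.

If $w\geq0$ is nonincreasing in $r$, Hardy's inequality gives $\int wr^{-2}|\chi|^2dr\leq4\int w|\pa_r\chi|^2dr$. This treats the weights $B$ and $\sigma B$. On $C_u$ take instead $w=((R+|u|+r)/R)^\a\sim m$. Since $rw'\leq\a w$, along the cone we have
\[
\frac{d}{dr}\big(wr^{-1}|\chi|^2\big)\leq-(1-\a)wr^{-2}|\chi|^2+2wr^{-1}|\chi||L\chi|.
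\]
Therefore
\begin{equation}
\label{hardy}
\int_{C_u}mr^{-2}|\chi|^2drd\om\les\int_{\mathbb{S}^2}mr^{-1}|\chi|^2d\om\Big|_{r=r_0}+\int_{C_u}m|L\chi|^2drd\om,
\end{equation}
where the boundary term vanishes if $u\geq0$. Integrating in $u$ treats the weight $m$, and with it the weight $m(B/A)^{3/2}\les m$.
\end{proof}

\section{The solution near an outgoing wave}
In this section we prove Theorem \ref{crit}. We may assume that $\delta>0$ and that the data have compact support. Indeed, multiply $\psi_0$ and $\eta_0$ by a cutoff $\zeta(r/\Lambda)$, equal to $1$ for $r\leq\Lambda$ and to $0$ for $r\geq2\Lambda$, where $\Lambda\geq2R$. Then $P_3(V[\psi_0])$ is multiplied by $\zeta^3$, up to an error of norm $O(j^{-1}\|\psi_0\|_{H^4_j}^3)$ in $H^2_j$. This error contributes $O(\delta^3)$ to $\mathcal{G}$. So $\mathcal{E}^{1/2}+\mathcal{G}\les\delta$ uniformly in $\Lambda$, and finite speed of propagation allows us to let $\Lambda\to\infty$ at the end.

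\subsection{The data}
Let $\theta(r)$ be a translate of a fixed smooth function, with $\theta=0$ for $r\leq R-1$ and $\theta=1$ for $r\geq R$. Put $f=\theta\psi_0$, extended by zero to negative arguments, and write
\[
\phi=\Phi+\varphi,\qquad\Phi=r^{-1}f(r-t,\om),\qquad\chi_I=r\Gamma^I\varphi,\quad|I|\leq2.
\]
Then
\begin{equation}
\label{eqrem}
\Box\varphi=F-r^{-3}\Delta_\om f(r-t,\om).
\end{equation}
From \eqref{ball}, and from $|\Gamma h|\les R|\nabla h|$ in the ball, we obtain
\begin{equation}
\label{trace}
\sum_{|I|\leq3}\int_{\mathbb{S}^2}|r\Gamma^I\phi_0|^2d\om\les\delta^2\frac rR\quad(r\leq R),\qquad\|f\|_{H^3_R}\les\delta,\qquad\|f\|_{H^4_R}\les\delta R^{\frac12}.
\end{equation}
For $k\in\mathbb{Z}$ let $f_k$ be the $H^4$ norm of $f$, and $G_k$ the $H^2$ norm of $P_3(V[f])$, on $[k-2,k]\times\mathbb{S}^2$. They vanish for $k<R$, and
\begin{equation}
\label{fk}
\sum_{k\geq R}(k/R)^\a k^{-1}f_k^2\les\delta^2,\qquad\sum_{k\geq R}(k/R)^{\frac\a2}k^{-1}G_k\les\delta.
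\end{equation}

\begin{lem}
\label{init}
For $|I|\leq2$ we have $\mathcal{I}[\chi_I]\les\delta^2$.
\end{lem}

\begin{proof}
At $t=0$ we have $\varphi=(1-\theta)\phi_0$, so the term $mr^{-1}|\chi_I|^2$ is bounded by \eqref{trace}. For $r\leq R-1$ we have $\varphi=\phi$ and $A,B\les R$, and we use \eqref{ball}. For $r\geq R$ we have $\chi_I=0$ and $L\chi_I=\Lb\chi_I=r\Gamma^I(\eta_0/r)$, which is controlled by $\mathcal{E}$.

On $\Si_R$ we have $A\sim R$, $B\sim1$ and $\|\varphi\|_{R,3}+\|\pa_t\varphi\|_R\les\delta$. So in $L^2(drd\om)$ we have $\Lb\chi_I=O(\delta)$ and $\nabb\chi_I=O(\delta/R)$. Finally $(L+r^{-1})\Phi=0$, and therefore
\[
|r^{-1}L\chi_I|=|(L+r^{-1})\Gamma^I\varphi|\les|\Gamma^I(L+r^{-1})\phi|+R^{-1}\sum_{|J|\leq2}|\Gamma^J\varphi|.
\]
The right side has norm $O(\delta R^{-1/2})$ in $L^2(\Si_R)$.
\end{proof}

\subsection{Estimates on shells and cones}
Suppose that the solution exists on $[0,T]$, and set
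\[
X=X(T)=\delta+\sum_{|I|\leq2}\mathcal{N}_T[\chi_I].
\]
For $0\leq t\leq T$ and $j\geq1$, define $z$, $\ell$, $q$, $s$ as functions of $(t,j)$ by
\[
(z^2,\ \ell^2,\ q^2,\ s^2)=\sum_{|I|\leq2}\int_{j-1}^j\int_{\mathbb{S}^2}\big(|\chi_I|^2,\ |L\chi_I|^2,\ |\overline D\chi_I|^2,\ |D\chi_I|^2\big)\,d\om dr.
\]
Then
\begin{equation}
\label{basic}
\ell\leq q\leq s,\qquad\|\varphi\|_j=z\leq jq,\qquad\|\pa\varphi\|_j\les s.
\end{equation}
The weights are evaluated at $r=j$ when they multiply these functions. Let $\nu$ be the product of $dt$ and the counting measure in $j$, and let
\[
S_k=\{(t,j):k-1<j-t\leq k\},\qquad k\in\mathbb{Z}.
\]
If $(t,j)\in S_k$, then $j\geq k$, and $k-2\leq r-t\leq k$ on $\Si_j$. For each $j$, the times in $S_k$ form an interval of length at most one. The definition of $X$ gives
\begin{gather}
\label{slice}
\sup_t\sum_j(A\ell^2+Bs^2)+\sup_k\int_{S_k}A\ell^2d\nu\les X^2,\\
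\label{bulk}
\int mq^2+\big(\sigma B+m(B/A)^{\frac32}\big)s^2\,d\nu\les X^2.
\end{gather}
In particular $s\les X$. The undifferentiated quantity $z$ needs more care, especially at the endpoint $\a=0$.

\begin{lem}
\label{zlem}
We have
\begin{equation}
\label{z1}
z^2\les X^2\frac jB,\qquad z^2\les X^2\Big(\frac a{R+|t-j|}\Big)^{\frac14},
\end{equation}
and $z\les X$ if $\a>0$. Moreover
\begin{equation}
\label{z2}
\sum_k\Big(\int_{S_k}j^{-3}z^6d\nu\Big)^{\frac12}\les X^3.
\end{equation}
\end{lem}

\begin{proof}
Let $y(t,r)^2=\sum_I\int_{\mathbb{S}^2}|\chi_I|^2d\om$. Integrating from $r=0$ at fixed time and using the monotonicity of $B$, we get $y^2\les X^2r/B$. This is the first bound in \eqref{z1}.

Now regard $y$ as a function of $r$ on $C_u$, with derivative $y'$ and initial value $y_0$. Then $\int A|y'|^2dr\les X^2$. By \eqref{trace}, $y_0^2\les\delta^2r_0/R$ if $r_0\leq R$, and $y_0=0$ otherwise. Using \eqref{acone},
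\[
y^2\les y_0^2+X^2\int_{R+|u|}^aR^\a\tau^{-1-\a}d\tau.
\]
The integral is at most $\log(a/(R+|u|))$, and it is bounded if $\a>0$. This proves the other two pointwise bounds.

For \eqref{z2} put $e(u)=r_0^{-1}y_0^2+\int|y'|^2dr$, omitting the first term if $u\geq0$. Then $\int e(u)du\les X^2$. The Cauchy-Schwarz inequality gives $y^2\les re(u)$, and the proof of \eqref{hardy} with $w=1$ gives $\int r^{-2}y^2dr\les e(u)$. Hence also
\[
r^{-\frac12}y^2\les Xe(u)^{\frac12}+\int(r^{-1}y)(r^{\frac12}|y'|)\,dr\les Xe(u)^{\frac12}.
\]
Let $\bar e_k=\int_{-k}^{2-k}e(u)du$. On $S_k$ we have shown that $z^2\les\min\{j\bar e_k,X(j\bar e_k)^{1/2}\}$. Splitting the sum over $j$ at $X^2/\bar e_k$ yields
\[
\int_{S_k}j^{-3}z^6d\nu\les\sum_j\min\{\bar e_k^3,\ X^3\bar e_k^{\frac32}j^{-\frac32}\}\les X^2\bar e_k^2.
\]
Since $\sum_k\bar e_k\les X^2$, this proves \eqref{z2}.
\end{proof}

\subsection{Bootstrap argument}
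For a nonnegative function $h(t,j)$ put
\[
\mathcal{R}[h]=\int(A\ell+Bs)h\,d\nu.
\]
The fields $\Gamma$ commute with $\Box$. So Proposition \ref{energy} and Lemma \ref{init} give
\begin{equation}
\label{XR}
X^2\les\delta^2+\mathcal{R}[g],\qquad g(t,j)=\|\Box\varphi(t)\|_j.
\end{equation}
We estimate $\mathcal{R}$ in two ways. First, $B^2/(a^2m)=m(B/A)^2\les m(B/A)^{3/2}$, so \eqref{bulk} implies
\begin{equation}
\label{R1}
\mathcal{R}[h]\les X\|am^{\frac12}h\|_{L^2(\nu)}.
\end{equation}
Second, $B\les1$ on $S_k$ for $k\geq R$. If $h$ is supported in these sets, then \eqref{slice} implies
\begin{equation}
\label{R2}
\mathcal{R}[h]\les X\sum_{k\geq R}\big(\|A^{\frac12}h\|_{L^2(S_k)}+\|h\|_{L^1(S_k)}\big).
\end{equation}

\begin{prop}
\label{boot}
If $X\leq1$, then $\mathcal{R}[g]\les\delta X+X^3$.
\end{prop}

\begin{proof}
Write $U=(\phi,\pa\phi)$. On $S_k$ we have $f_k^2\les\delta^2j$ by \eqref{fk}. Together with \eqref{z1} this gives
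\begin{equation}
\label{U}
\|U\|_j\les f_k+z+s\les Xj^{\frac12}.
\end{equation}
So we may apply \eqref{alg} to all terms of $F$.

\medskip
\emph{The region $2j\leq R+t$.} Here $\Phi=0$ and $B\sim A\geq\max\{j,R\}$. Thus $s\les Xj^{-1/2}$ and $z^2\les X^2j/a$. By \eqref{alg} and \eqref{basic},
\[
g\les j^{-1}s^2+\mathbf{1}_{j\leq R}\,j^{-1}zs+j^{-2}z^3\les X\sigma s+X^2a^{-1}q.
\]
The first term on the right contributes $\les X\int\sigma Bs^2d\nu\les X^3$ to $\mathcal{R}[g]$. The second contributes $\les X^4$, by \eqref{R1} and \eqref{bulk}.

\medskip
In the rest of the proof all functions are restricted to the region $2j>R+t$. There $j\geq2$ and $j\leq a\leq3j$.

\medskip
\emph{The term $N$.} It vanishes unless $R/2<j\leq R$ and $t<R$. On this set $A,B\les R$ and $B\geq1+t$, and $z\les X$ by \eqref{z1}. The function $\Phi$ vanishes on $\Si_j$ unless $j=R$ and $t\leq1$, in which case $\|(\Phi,\pa\Phi)\|_j\les\delta$ by \eqref{trace}. Hence
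\[
\|N\|_j\les XR^{-1}(s+\delta\mathbf{1}_{j=R,\,t\leq1}),\qquad\sum_j\|N\|_j^2\les X^4R^{-2}(1+t)^{-1}.
\]
By \eqref{slice}, its contribution to $\mathcal{R}[g]$ is
\[
\les\int_0^RXR^{\frac12}\cdot X^2R^{-1}(1+t)^{-\frac12}dt\les X^3.
\]

\medskip
\emph{Decomposition of the other terms.} Let $\bar\pa_i=\pa_i+\om_i\pa_t=\om_iL+\nabb_i$. The null condition shows that $Q(\pa\phi)$ is a sum of products $\pa\phi\cdot\bar\pa\phi$ with smooth coefficients depending on $\om$. The commutators $[\Om,\bar\pa]$ are constant combinations of the $\bar\pa_i$, and $[\pa_l,\bar\pa_i]=(\pa_l\om_i)\pa_t$. It follows that
\begin{equation}
\label{good}
\|\bar\pa\varphi\|_j\les q+j^{-1}s,\qquad\|\bar\pa\Phi\|_j\les j^{-1}f_k\qquad\text{on }S_k.
\end{equation}
Therefore
\[
\|Q(\pa\phi)\|_j\les j^{-1}(f_k+s)(j^{-1}f_k+q+j^{-1}s).
\]
Let $V=V[f](r-t,\om)$. Then $\|U-r^{-1}V\|_j\les z+s+j^{-1}f_k$. Comparing $P(U)$ first with $P(r^{-1}V)$ and then with $P_3(r^{-1}V)$, we get
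\[
\|P(U)\|_j\les j^{-2}G_k+j^{-3}f_k^4+j^{-2}(f_k+z+s)^2(z+s+j^{-1}f_k).
\]
The last term of \eqref{eqrem} has norm $\les j^{-2}f_k$. Using $f_k^2\les j$, $s\les1$ and Young's inequality, we conclude that $g\les\|N\|_j+g_1+g_2+g_3+g_4$, where on $S_k$
\begin{align*}
g_1&=j^{-2}\big(G_k+f_k^2(1+z)\big),& g_2&=j^{-1}f_kq,\\
g_3&=j^{-2}f_k+j^{-1}sq+j^{-2}s^2,& g_4&=j^{-2}z^3.
\end{align*}

\medskip
\emph{The terms $g_1$ and $g_2$.} For $k\geq R$, \eqref{z1} gives $1+z\les(j/k)^{1/8}$ on $S_k$. Since $A\sim j^{1+\a}R^{-\a}$, summation over $j\geq k$ gives
\begin{align*}
\|A^{\frac12}g_1\|_{L^2(S_k)}+\|g_1\|_{L^1(S_k)}&\les(k/R)^{\frac\a2}k^{-1}(G_k+f_k^2),\\
\|A^{\frac12}g_2\|_{L^2(S_k)}+\|g_2\|_{L^1(S_k)}&\les k^{-\frac12}f_k\|m^{\frac12}q\|_{L^2(S_k)}.
\end{align*}
By \eqref{R2}, \eqref{fk} and \eqref{bulk}, we get $\mathcal{R}[g_1]\les\delta X$ and $\mathcal{R}[g_2]\les\delta X^2$.

\medskip
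\emph{The term $g_3$.} We have $mj^{-2}\les j^{\a-2}R^{-\a}\les\sigma B$. Since $\a<1$,
\[
\|am^{\frac12}g_3\|_{L^2(\nu)}^2\les\sum_{k\geq R}f_k^2\sum_{j\geq k}j^{\a-2}R^{-\a}+X^2\int mq^2+\sigma Bs^2\,d\nu\les\delta^2+X^4.
\]
So \eqref{R1} gives $\mathcal{R}[g_3]\les\delta X+X^3$.

\medskip
\emph{The term $g_4$.} If $\a>0$, then $g_4\les X^2j^{-1}q$, and \eqref{R1} gives $\mathcal{R}[g_4]\les X^4$. Let $\a=0$, so that $A=a$ and $B=b$. By \eqref{slice} and \eqref{z2},
\[
\int a\ell g_4\,d\nu\les X\sum_k\Big(\int_{S_k}j^{-3}z^6d\nu\Big)^{\frac12}\les X^4.
\]
Since $b\les R+|t-j|$, \eqref{z1} gives $z^2\les X^2(a/b)^{1/4}$. Using $z\leq jq$ for the third factor of $z$, and then \eqref{bulk},
\[
\int bsg_4\,d\nu\les X^2\int(b/a)^{\frac34}sq\,d\nu\les X^4.
\]
This completes the proof.
\end{proof}

By \eqref{XR} and Proposition \ref{boot}, $X^2\les\delta^2+\delta X+X^3$ whenever $X\leq1$. The function $X(T)$ is continuous, and $X(0)\les\delta$. So if $\delta_1$ is small, $X(T)\les\delta$ throughout the interval of existence. Then \eqref{U} and \eqref{alg} give $|\phi|+|\pa\phi|\les\delta$, and the solution is global.

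On $\Si_j$ we now have $|\pa\varphi|\les j^{-1}s\les\delta j^{-1}B^{-1/2}$. This proves \eqref{dec4}. It also proves \eqref{dec2}, because for $r\leq t+R$ the function $\pa\Phi$ is supported where $b\leq2$ and is $O(\delta/r)$ by \eqref{trace}. For $j\geq2$ we have $q\les\delta A^{-1/2}+j^{-1}z\les\delta j^{-1/2}$. So \eqref{good} and \eqref{alg} give \eqref{dec1} for $r\geq1$, and for $r\leq1$ it follows from \eqref{dec2}. This proves Theorem \ref{crit}.

\section{The data of the main theorem}
We now deduce Theorem \ref{main} by showing that \eqref{hyp} implies $\mathcal{E}^{1/2}+\mathcal{G}\les\delta$. A dilation by the factor $R/\lceil R\rceil$ changes $E_0$, $E_1$ and the bounds on $F$ by bounded factors. So we may assume that $R$ is an integer. Everything in this section is evaluated at $t=0$, and again $U=(\phi,\pa\phi)$.

\subsection{Spatial derivatives}
With all norms taken in $L^2(\Si_j)$, put
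\[
n_j=\sum_{|I|\leq3}\|\pa Z^I\phi\|+\sum_{|I|\leq4}\|Z^I\phi\|,\qquad w_j=\sum_{|I|\leq3}\|\pa Z^I\phi\|+j^{-1}\|\phi\|,\qquad[h]_k=\sum_{|I|\leq k}\|Y^Ih\|,
\]
where $Y=\Gamma\cup\{\pa_t\}$. The estimates \eqref{alg} hold for $[\,\cdot\,]_2$ as well, by the embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$. From \eqref{ball} and $\pa_r=\pa_t-\Lb$ we get
\begin{equation}
\label{nj}
\sum_{j\leq R}w_j^2\les E_0,\qquad n_j\les\delta\quad(j\leq R),\qquad\sum_{j>R}n_j^2\les E_1\leq\delta^2R.
\end{equation}

\begin{lem}
\label{ell}
We have $[\phi]_4\les n_j$ for $j\geq2$, and $\sum_{j\leq R}[\pa\phi]_3^2\les E_0$.
\end{lem}

\begin{proof}
Let $j\geq2$. We eliminate repeated radial derivatives with
\[
\pa_r^2\phi=\pa_t^2\phi-2r^{-1}\pa_r\phi-r^{-2}\Delta_\om\phi+F
\]
and obtain
\begin{equation}
\label{E}
[\pa\phi]_k\les w_j+[F]_{k-1},\qquad k=1,2,3.
\end{equation}
By \eqref{normal} and the chain rule, $[F]_k\les[U]_k$ for $k=0,1$, and $[F]_2\les[U]_2+j^{-1}[U]_2^2$. Also $[U]_k\les[\phi]_{k+1}\les n_j+[\pa\phi]_k$, and $w_j\leq n_j\les j$. Starting from $[U]_0\les n_j$ and applying \eqref{E} three times, we find $[\phi]_4\les n_j$.

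For $j=1$ we argue in the same way, using interior elliptic estimates for $\Delta\phi=\pa_t^2\phi+F$ and its time derivatives on balls of radii decreasing from $2$ to $1$. This gives $[\phi]_4\les n_1+n_2\les w_1+w_2$.

For $2\leq j\leq R$ we now know that $[U]_2\les\delta$. The form of $F$ then gives
\[
[F]_2\les\delta([\pa\phi]_2+j^{-1}[\phi]_2)\les\delta([\pa\phi]_2+w_j).
\]
For small $\delta$, \eqref{E} implies $[\pa\phi]_3\les w_j$. We conclude with \eqref{nj}.
\end{proof}

\subsection{The incoming field and the cubic term}
Let $j>R$, so that $F=F(U)$ on $\Si_j$. Put $\eta=L\psi$, so that $\eta|_{t=0}=\eta_0$, and let
\[
p_j=\sum_{|I|\leq4}\|Z^I\eta\|_{H^0_j},\qquad\text{so that}\qquad\sum_{j>R}j^{1+\a}p_j^2\les E_0.
\]

\begin{prop}
\label{hidden}
For $j>R$ we have
\[
\|\eta_0\|_{H^3_j}\les p_j+j^{-3}n_j+j^{-2}n_j^2,\qquad\|P_3(V[\psi_0])\|_{H^2_j}\les n_j^2+j\,p_j^{\frac12}n_j^{\frac32}.
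\]
\end{prop}

\begin{proof}
Write $n=n_j$, $p=p_j$ and $\langle h\rangle_k=[h/r]_k$. The last quantity is equivalent to the sum of the $H^0_j$ norms of the derivatives of $h$ of order at most $k$ with respect to $\pa_t$, $\pa_r$, $\Om$. We have $\langle hh'\rangle_2\les\langle h\rangle_2\langle h'\rangle_2$. By Lemma \ref{ell} and \eqref{nj}, $\langle\psi\rangle_4\les n$ and $n^2\les\delta^2j$.

The equation and its $L$ derivative read
\begin{align}
\label{eta1}
\Lb\eta&=r^{-2}\Delta_\om\psi-rF,\\
\label{eta2}
\pa_r^2\eta&=\pa_t^2\eta-r^{-2}\Delta_\om\eta+2r^{-3}\Delta_\om\psi+L(rF).
\end{align}
Applying $Z^I$ with $|I|\leq2$ to \eqref{eta2} bounds $\pa_r^2Z^I\eta$ in $H^0_j$. The inequality $\|h'\|_{L^2}\les\|h\|_{L^2}+\|h''\|_{L^2}$ on a unit interval then bounds $\pa_rZ^I\eta$. After that, applying $\pa_r$ to \eqref{eta2} bounds $\pa_r^3\eta$. Altogether
\begin{equation}
\label{eta3}
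\langle\eta\rangle_3\les p+j^{-3}n+\langle L(rF)\rangle_2.
\end{equation}
Let
\[
W=rU=\big(\psi,\ \pa_t\psi,\ \om\pa_r\psi+r^{-1}(\nabla_\om\psi-\om\psi)\big).
\]
Then $\langle U\rangle_2\les j^{-1}n$ and $\langle LW\rangle_2\les\langle\eta\rangle_3+j^{-2}n$. Since $L(rF)=F(U)-F'(U)U+F'(U)LW$, we get
\begin{equation}
\label{LrF}
\langle L(rF)\rangle_2\les j^{-2}n^2+j^{-1}n\langle\eta\rangle_3.
\end{equation}
As $j^{-1}n\les\delta$, the last term can be absorbed in \eqref{eta3}. Thus
\begin{equation}
\label{eta4}
\langle\eta\rangle_3\les p+j^{-3}n+j^{-2}n^2,
\end{equation}
which contains the first assertion.

Now let $V=V[\psi_0]$. Then $\|W-V\|_{H^2_j}\les\langle\eta\rangle_3+j^{-1}n$. The form $Q$ vanishes on the gradient part of $V$, because $(-1,\om)$ is null. Consequently
\[
\|r^3F-P_3(V)\|_{H^2_j}\les(jn+n^2)(\langle\eta\rangle_3+j^{-1}n)+j^{-1}n^4\les j^2\langle\eta\rangle_3+n^2.
\]
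By \eqref{eta1}, $\|r^3F\|_{H^2_j}\les j^2\langle\eta\rangle_3+n$. With \eqref{eta4} we arrive at
\[
\|P_3(V)\|_{H^2_j}\les j^2p+n+n^2.
\]
We also have the trivial bound $\|P_3(V)\|_{H^2_j}\les n^3$. The second assertion follows, since $\min\{n,n^3\}\leq n^2$ and $\min\{j^2p,n^3\}\leq jp^{1/2}n^{3/2}$.
\end{proof}

Lemma \ref{ell}, Proposition \ref{hidden} and \eqref{nj} give
\[
\mathcal{E}\les RE_0+\sum_{j>R}(j/R)^\a\big(jp_j^2+j^{-3}n_j^4+j^{-1}n_j^2\big)\les RE_0+R^{-1}E_1\les\delta^2.
\]
By H\"older's inequality and $2\a\leq1+\a$,
\[
\mathcal{G}\les R^{-1}E_1+\Big(\sum_{j>R}(j/R)^{2\a}p_j^2\Big)^{\frac14}\Big(\sum_{j>R}n_j^2\Big)^{\frac34}\les R^{-1}E_1+(R^{-1-\a}E_0E_1^3)^{\frac14}\les\delta.
\]
So Theorem \ref{crit} applies when $\delta_0$ is small. Estimate \eqref{dec3} follows from \eqref{dec4} and $\|\psi_0\|_{H^4_j}\les E_1^{1/2}$ for $j>R$. This proves Theorem \ref{main}.

\begin{remark}
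Suppose that $P$ also depends on $(t,x)$, with all derivatives bounded in the same sense as for the coefficients of $N$. Then the proof of Proposition \ref{boot} goes through with $f_k^3$ in place of $G_k$, and \eqref{LrF} acquires the extra term $j^{-2}n^3$. Since $\sum_{j>R}(j/R)^{\a/2}j^{-1}n_j^3\les R^{-1}E_1^{3/2}$, the solution is global as soon as $RE_0$ and $R^{-2/3}E_1$ are small.
\end{remark}

\section{Solutions which blow up}
In this section we prove Theorem \ref{sharp}. In each example the data and their first derivatives are $O(R^{-1/2})$, so \eqref{normal} holds for large $R$.

\subsection{Data in the ball}
Let $\zeta_0$ be smooth, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Take $\phi_0=5R^{-1}\zeta_0(r/R)$ and $\phi_1=0$. Then $E_1=0$, and $E_0\les R^{-1}$ by scaling. In the cone $r+t\leq R/2$ the solution of $\Box\phi=-\phi^3$ agrees with that of $y''=y^3$, $y(0)=5/R$, $y'(0)=0$. The latter blows up at the time
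\[
\frac{\sqrt2R}5\int_1^\infty(y^4-1)^{-\frac12}dy<\frac{2R}5.
\]
This proves (i).

\subsection{Outgoing data}
For (ii) and (iii) we use positivity and iteration, in the manner of John \cite{Jo}. Suppose that $\phi=\psi/r$ is a global smooth radial solution of $\Box\phi=-r^{-2}\Theta\phi-\phi^3$, where $\Theta\geq0$ is smooth. Suppose also that $\psi_0\geq0$ and $\eta_0=0$. In the coordinates $u=t-r$, $v=t+r$, and for $u<0$,
\[
\psi(u,v)=\psi_0(-u)+\frac14\int_{-u}^v\int_{-v'}^ur^{-2}(\Theta+\psi^2)\psi\,du'dv'.
\]
View this as a linear Volterra equation for $\psi$ with a nonnegative kernel. Its Neumann series shows that $\psi\geq\psi_0(-u)\geq0$. On the rectangle
\[
\mathcal{D}=\{-2R\leq u\leq-R/2,\ 2R\leq v\leq4R\}
\]
we have $r\leq3R$, and hence
\begin{equation}
\label{lower}
\psi(u,v)\geq\psi_0(-u)+\frac1{36R^2}\int_{2R}^v\int_{-2R}^u(\Theta+\psi^2)\psi\,du'dv'.
\end{equation}

\begin{lem}
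\label{square}
There is no coordinate square of side $R/4$ in $\mathcal{D}$ on which $\psi\geq70$.
\end{lem}

\begin{proof}
Suppose that $\mathcal{D}_0$ is such a square. Let $\mathcal{D}_i\subset\mathcal{D}_0$ be the square of side $2^{-i}R/4$ with the same future corner. If $\psi\geq70\cdot2^i$ on $\mathcal{D}_i$, then \eqref{lower} gives on $\mathcal{D}_{i+1}$
\[
\psi\geq\frac{(2^{-i}R/8)^2}{36R^2}(70\cdot2^i)^3\geq70\cdot2^{i+1}.
\]
So $\psi$ is infinite at the common corner, a contradiction.
\end{proof}

Fix $\zeta\in C_c^\infty(0,1)$ with $0\leq\zeta\leq1$ and $\zeta=1$ on $[\frac14,\frac34]$. The time derivatives at $t=0$ are computed inductively from
\begin{equation}
\label{jets}
\pa_t\psi=\eta-\pa_r\psi,\qquad\pa_t\eta=\pa_r\eta+r^{-2}(\Theta+\psi^2)\psi,\qquad\eta|_{t=0}=0.
\end{equation}

For (ii) take $\Theta=0$ and
\[
\psi_0=20\lambda\,\zeta\Big(\frac{r-R}w\Big),\qquad w=R\lambda^{-3}\in[1,R].
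\]
By \eqref{jets}, at $t=0$ the derivatives of $\psi$ of order at most five are $O(\lambda)$, and those of $\eta$ are $O(\lambda^3R^{-2})$. All are supported in $[R,R+w]$. So
\[
E_1\les\lambda^2w=R/\lambda,\qquad E_0\les R^{1+\a}\lambda^6R^{-4}w=\lambda^3R^{-2+\a}.
\]
If the solution were global, then for $-R\leq u\leq-R/2$ and $3R\leq v\leq4R$, \eqref{lower} would give
\[
\psi\geq\frac1{36R^2}\cdot R\cdot\frac w2\cdot(20\lambda)^3>70.
\]
This contradicts Lemma \ref{square}.

For (iii) let $\phi^1$ be the free wave given by $r\phi^1=\mu\zeta((r-t-R)/R)$. It does not contribute to $E_0$. Let $\psi=r\phi^2$, $\Theta=(r\phi^1)^2$ and
\[
\psi_0=\ep\,\zeta\Big(\frac{r-R}R\Big),\qquad\ep=140e^{-\mu/12}.
\]
By \eqref{jets}, the derivatives of $\psi$ and $\eta$ at $t=0$ are $O(\ep)$ and $O(\mu^2\ep R^{-2})$ respectively, and they are supported in $[R,2R]$. So
\[
E_1\les\mu^2R,\qquad E_0\les\mu^4\ep^2R^{-2+\a}\les e^{-\mu/7}R^{-2+\a}.
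\]
Suppose that the solution is global. For $-7R/4\leq u\leq-5R/4$ we have $\Theta=\mu^2$ and $\psi_0(-u)=\ep$. Iterating \eqref{lower} in this part of $\mathcal{D}$ gives
\[
\psi\geq\ep\sum_{i\geq0}\frac1{(i!)^2}\Big(\frac{\mu^2(u+7R/4)(v-2R)}{36R^2}\Big)^i.
\]
For $-3R/2\leq u\leq-5R/4$ and $3R\leq v\leq4R$, the right side is at least $\ep\cosh(\mu/12)\geq70$. This again contradicts Lemma \ref{square}, and Theorem \ref{sharp} is proved.

\begin{remark}
\label{needed}
We finally justify the last sentence of Remark \ref{conv}. For $\Box\phi=-\phi^3$ take
\[
\phi_0=5R^{-1}(1-\theta(r-1)),\qquad\phi_1=-\theta(r)r^{-1}\pa_r(r\phi_0).
\]
Then $E_1\les1$, and $E_0$ without its last term is $O(R^{-2})$. The data equal $(5/R,0)$ for $r\leq R-1$, so the solution blows up as in (i). For $F=-\zeta_0(r/R)\phi^2$, the data $(R^{-3/2}\zeta_0(r/R),0)$ have $E_0\les R^{-2}$ and $E_1=0$. In the cone $r+t\leq R/2$ the solution solves $y''=y^2$, and it blows up at a time $O(R^{3/4})$.
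\end{remark}

\end{document}
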